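# Learning of couplings for random asymmetric kinetic Ising models: rigorous learning curves, optimal shrinkage and hidden spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error with which mean field algorithms learn the couplings of a random asymmetric kinetic Ising model from one trajectory whose length is proportional to the number of spins. The result is proved at every positive temperature, without replicas and without assuming that the data are Gaussian or mixing. It covers general spectral regularisations of the empirical correlation matrix and any fraction of observed spins. For a fully observed network we find the optimal regularisation and its learning curve, which lies strictly below that of plain mean field inversion. For a partly observed network we compute the error floor caused by the hidden spins.

## 1. Introduction

The kinetic Ising model with random couplings is a standard test case for reconstructing a recurrent network from its activity [1–3]. A configuration $\sigma_t\in\{\pm1\}^N$ is updated in parallel according to

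$$\Pr(\sigma_{t+1}\mid\sigma_t)=\prod_{i=1}^N\frac{1+\sigma_{t+1,i}\tanh\beta(J\sigma_t)_i}{2}.\tag{1}$$

The couplings $J_{ij}$, $i\ne j$, are independent $\mathcal N(0,1/N)$ variables and $J_{ii}=0$. We fix any $\beta\in(0,\infty)$ and any initial state independent of $J$. The data are one trajectory of length $T$, with $T/N\to\alpha\in(0,\infty)$.

The exact mean field (EMF) algorithm of Mézard and Sakellariou [2] estimates $J$ by a single matrix inversion. Bachschmid-Romano and Opper [1] predicted that its error for $\alpha>1$ is

$$\varepsilon_{\rm EMF}=\frac{1-a^2}{a^2(\alpha-1)}\,C_{-1}.\tag{2}$$

Here $a$ is the mean gain of a spin, and $C_{-1}$ is the inverse moment of the equal time correlation matrix, which they evaluated by Padé approximation. Their calculation uses replicas and replaces the trajectory by temporally independent Gaussian inputs. This replacement needs justification: the one-step correlation matrix has norm of order one, and every output is fed back as an input.

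Replica and cavity calculations were later carried further, to Bayesian estimators [4] and to the equilibrium model [5]. The equivalence between the covariances of nonlinear and linear random networks was proposed by Shen and Hu, and derived with cavity and diagrammatic methods by Clark and by Wakhloo [6]. The stationary spectrum of the linear network was treated by Zavatone-Veth [7]. Among rigorous results, the classical dynamical mean field theorems [8] concern times that stay bounded as $N\to\infty$. Exact ridge risks are known for independent samples [9] and for exogenous Gaussian inputs with diagonal autoregressive dynamics [10]. None of these theorems applies to a trajectory of (1) of length $\alpha N$.

We prove a formula for the learning curves of a whole class of mean field estimators on such a trajectory, when a fraction $p$ of the spins is observed. For $p=1$ it gives the optimal estimator in the class, whose error is below (2), stays finite at $\alpha=1$, and is nontrivial for $\alpha<1$. It also proves (2) itself, for the inversion with a small eigenvalue floor. For $p<1$ it gives a learning curve that, to our knowledge, has not been predicted before. Finally, we replace the Padé approximation by two-sided bounds that converge geometrically.

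## 2. Estimators

With $\xi$ a standard Gaussian variable, put

$$a=\beta\,\mathbb E\cosh^{-2}(\beta\xi)=\mathbb E[\xi\tanh\beta\xi]<\sqrt{2/\pi},\qquad \gamma=1-a^2 .$$

We observe the first $n$ spins, where $n/N\to p\in(0,1]$. Let $\Pi$ be the $n\times N$ matrix that selects them. Write $P=\Pi^\top\Pi$, $P^\perp=1-P$, $v_t=\Pi\sigma_t$, and $M_V=\Pi M\Pi^\top$ for the visible block of a matrix $M$. The empirical correlations are

$$\hat C=\frac1T\sum_{t=0}^{T-1}v_tv_t^\top,\qquad \hat D=\frac1T\sum_{t=0}^{T-1}v_{t+1}v_t^\top .$$

A *filter* is a continuous function $f$ on $[0,\infty)$ such that $yf(y)$ is bounded. We study the estimators and errors

$$\hat J_f=a^{-1}\hat D f(\hat C),\qquad \varepsilon(f)=n^{-1}\|\hat J_f-J_V\|_F^2 .\tag{3}$$

The EMF estimator is $a^{-1}\hat D\hat C^{-1}$. Its floored version uses $f(y)=1/\max(y,\kappa)$ with $\kappa>0$. The ridge filter $f(y)=1/(y+\lambda)$ adds a quadratic penalty to the EMF cost function and has the same computational cost.

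Throughout, $\operatorname{tr}=N^{-1}\operatorname{Tr}$ for matrices of any size, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Euclidean norm. Constants $K<\infty$ and $\rho<1$ are independent of $N$ and may change from line to line. Random quantities converge in probability.

## 3. Learning curves from the cavity approach

We compare (1) with the linear network that has transition matrix $A=aJ$ and noise covariance $\gamma I$. Its equal time and lagged covariances are

$$C=\gamma\sum_{k\ge0}A^k(A^\top)^k,\qquad \mathcal C_l=A^lC,\qquad \mathcal C_{-l}=\mathcal C_l^\top\quad(l\ge0).\tag{4}$$

With probability tending to one, $\|J\|\le3$ and $\|A^k\|\le K\rho^k$ for all $k$ (appendix A). We work on this event. Let $\mathcal F_t$ be generated by $J,\sigma_0,\dots,\sigma_t$.

**Proposition 1.** *There are an integer $L$, constants $K$ and $\rho<1$ depending only on $\beta$, and events $\Omega_t\in\mathcal F_t$ with the following properties. With probability tending to one, $\Omega_t$ holds at all multiples $t\le T$ of $L$. On $\Omega_t$, for fixed $s\ge r\ge0$ and every $\mathcal F_t$-measurable matrix $H$,*

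$$\mathbb E\Big[\big|N^{-1}\sigma_{t+r}^\top H\sigma_{t+s}-\operatorname{tr}(H\mathcal C_{s-r})\big|\;\Big|\;\mathcal F_t\Big]\le(K\rho^r+o(1))\|H\|,\tag{5}$$

*where $o(1)$ is deterministic and independent of $t$ and $H$.*

The difficulty is that $\sigma_t$ depends on $J$. However, it carries at most $N$ bits about $N$ independent rows. In appendices B and C we use this to extend a single-site cavity calculation to all $2^N$ starting states at once. In appendix D we show that the trajectory stays among states that are quickly forgotten.

The next statement turns (5) into a result on empirical matrices. Let $z_t=F_0\sigma_t+F_1\sigma_{t+1}$, where $F_0,F_1$ depend only on $J$ and have bounded norms and at most $2N$ rows. Put

$$\hat\Sigma=\frac1T\sum_{t<T}z_tz_t^\top,\qquad \Sigma_l=\sum_{j,k\in\{0,1\}}F_j\,\mathcal C_{l+j-k}F_k^\top .$$

For fixed $\lambda>0$, define $c\in(0,1]$ and $\bar G$ by

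$$c+\frac cT\operatorname{Tr}(\Sigma_0\bar G)=1,\qquad \bar G=(\lambda+c\Sigma_0)^{-1}.\tag{6}$$

The left side has slope at least one in $c$. So $c$ is unique and is a Lipschitz function of $\Sigma_0$, uniformly in $N$.

**Proposition 2.** *If $\operatorname{tr}(\Sigma_l\bar G)\to0$ for every $l\ne0$, then $\operatorname{tr}H[(\lambda+\hat\Sigma)^{-1}-\bar G]\to0$ for every $H$ of bounded norm that depends only on $J$.*

The proof is in appendix E. Equation (6) is the Marchenko–Pastur equation for independent samples [11].

We now compute the error. Put $\eta_t=a^{-1}v_{t+1}-J_Vv_t$. Let $X$ and $Y$ have columns $v_t$ and $\eta_t$, and let $\hat K=X^\top X/T$. Let $\hat\nu$ be the eigenvalue distribution of $\hat C$, and define a positive measure $\hat\omega$ by

$$\int\varphi\,d\hat\omega=\frac1{nT}\operatorname{Tr}[Y\varphi(\hat K)Y^\top].$$

Since $\hat D/a=J_V\hat C+YX^\top/T$, we have exactly

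$$\begin{aligned}\varepsilon(f)={}&\frac1n\operatorname{Tr}\big[J_V^\top J_V(1-\hat Cf(\hat C))^2\big]+\int yf(y)^2\,d\hat\omega\\&-\frac2{nT}\operatorname{Tr}\big[Yf(\hat K)(1-\hat Kf(\hat K))(J_VX)^\top\big].\end{aligned}\tag{7}$$

For real $k_1,k_2$ let $w_t=k_1J_Vv_t+k_2\eta_t$, and let $W$ be the matrix with these columns. Equivalently,

$$w_t=\Pi J(k_1P+k_2P^\perp)\sigma_t+k_2a^{-1}\Pi(\sigma_{t+1}-A\sigma_t).\tag{8}$$

Proposition 2 applies to $z_t=(v_t,\sqrt\epsilon\,w_t)$, and to each component separately. To check its hypothesis, multiply $J$ formally by $e^{i\phi}$ and $J^\top$ by $e^{-i\phi}$. This maps $\Sigma_l$ to $e^{il\phi}U\Sigma_lU^*$, where $U=\operatorname{diag}(1,e^{i\phi})$. Every word in $\operatorname{tr}(\Sigma_l\Sigma_0^k)$ therefore has $l$ more letters $J$ than $J^\top$, and its trace vanishes in the limit when $l\neq0$ (appendix A). Polynomial approximation of $\bar G$ gives the hypothesis. This is why the temporal correlations drop out of the learning curve.

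First take $z_t=w_t$. The spectrum of $WW^\top/T$ converges to a Marchenko–Pastur law with compact support. Its first moment converges to that of this law, by (5) and the bound $|w_t|^2\le KN$. Its eigenvalues are thus *uniformly integrable*: any $o(N)$ of them contribute $o(1)$ to the normalised trace.

Next take $z_t=(v_t,\sqrt\epsilon\,w_t)$. The lower right block of $(\lambda+\hat\Sigma)^{-1}$ is $(\lambda+\epsilon\hat R)^{-1}$, where

$$\hat R=\frac1TW\frac\lambda{\lambda+\hat K}W^\top\le\frac{WW^\top}T .$$

The same block of $\bar G$ is $(\lambda+\epsilon R)^{-1}$, where

$$R=c\Sigma_{ww}-c^2\Sigma_{wv}(\lambda+cC_V)^{-1}\Sigma_{vw}$$

and the covariances of $v$ and $w$ are computed from (4). Proposition 2 gives

$$\operatorname{tr}\hat R(1+\epsilon\hat R/\lambda)^{-1}-\operatorname{tr}R(1+\epsilon R/\lambda)^{-1}\to0 .$$

By uniform integrability we may let $\epsilon\to0$ after $N\to\infty$. Hence $\operatorname{tr}\hat R-\operatorname{tr}R\to0$, where from now on $c$ solves (6) with $\Sigma_0=C_V$.

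Define

$$\ell=\lambda/c,\qquad Q=C-C\Pi^\top(\ell+C_V)^{-1}\Pi C=(C^{-1}+P/\ell)^{-1}.$$

Under (4), the vector $\sigma_{t+1}-A\sigma_t$ has covariance $\gamma I$ and is uncorrelated with $\sigma_t$. Appendix A shows that $\operatorname{tr}(J^\top PJM)-p\operatorname{tr}M\to0$ when $M$ is built from $C$ and $P$. So (8) gives

$$\operatorname{tr}\hat R=cp\big[k_1^2\operatorname{tr}PQ+k_2^2(\gamma/a^2+\operatorname{tr}P^\perp Q)\big]+o(1).\tag{9}$$

Also $\Pi Q\Pi^\top=\ell C_V(\ell+C_V)^{-1}$. Combining (9) with Proposition 2 for $z_t=v_t$, we obtain, up to $o(1)$,

$$c=1-\frac{\operatorname{tr}PQ}{\alpha\ell},\qquad \int\frac{\lambda\,d\hat\nu}{\lambda+y}=1-\frac{\operatorname{tr}PQ}{p\ell},\qquad \int\frac{\lambda\,d\hat\omega}{\lambda+y}=c\Big(\frac\gamma{a^2}+\operatorname{tr}P^\perp Q\Big).\tag{10}$$

The functions $\lambda/(\lambda+y)$ span a dense subspace of $C_0[0,\infty)$, and the spectral measures in (7) have bounded total variation. Equation (9) has no $k_1k_2$ term, so the last term of (7) tends to zero. Proposition 2 with $z_t=v_t$ and $H=J_V^\top J_V$ shows that this weight can be replaced by $p$ in the first term. Here we also use that $\hat\nu$ is tight, its mean being one. Therefore

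$$\varepsilon(f)=p\int(1-yf(y))^2\,d\hat\nu+\int yf(y)^2\,d\hat\omega+o(1).\tag{11}$$

## 4. Statistics of correlation matrices

It remains to evaluate the traces in (10). Following [1], put $B=C/\gamma$ and

$$S(x)=\lim_{N\to\infty}\operatorname{tr}(1+xB)^{-1},\qquad C_{-1}=\lim_{N\to\infty}\operatorname{tr}C^{-1}=\gamma^{-1}\lim_{x\to\infty}xS(x).$$

We have $\operatorname{tr}B\to1/(1-a^2)$, so the normalisation $\gamma=1/(1+a^2)$ printed in [1] should read $1-a^2$. The generating function satisfies [1, 7]

$$(1+x)S(x)=S\big(a^2xS(x)\big),\qquad x\ge0 .\tag{12}$$

For completeness, we give a short derivation. In the limit, $J$ is a circular element $Uh$, with $U$ a Haar unitary free from $h\ge0$ [12]. The conjugates $U^khU^{-k}$ are free, and $B$ is built from those with $k\ge1$. So $h^2$ is free from $B$, and $JBJ^\top$ has the spectrum of a square sample covariance matrix with population $B$. By the Marchenko–Pastur equation, $m=\operatorname{tr}(1+tJBJ^\top)^{-1}$ obeys $m=S(tm)$. Using $B=1+a^2JBJ^\top$ and $t=a^2x/(1+x)$ gives (12).

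For $Q$ we use the subordination theorem [13], evaluated below the spectrum. Let $X_1$ be positive and invertible, let $X_2\ge0$ be nonzero and free from $X_1$, and let $Q=(X_1+X_2)^{-1}$. Then there are $\zeta_1,\zeta_2>0$ such that, for continuous $g$,

$$\zeta_1+\zeta_2=1/\operatorname{tr}Q,\qquad \operatorname{tr}[g(X_j)Q]=\operatorname{tr}[g(X_j)(X_j+\zeta_j)^{-1}].$$

Apply this to the limits of $C^{-1}$ and $P/\ell$, which are free. Write $\zeta_1=x/\gamma$ and $u=S(x)$. The case $j=1$ gives $\operatorname{tr}C^{-1}Q=u$ and $\operatorname{tr}Q=\gamma(1-u)/x$. Hence $\zeta_2=xu/(\gamma(1-u))$, and

$$\operatorname{tr}PQ=\ell(1-u),\qquad \operatorname{tr}P^\perp Q=\frac{1-p}{\zeta_2}=\frac{\gamma(1-p)(1-u)}{xu}.$$

These two traces add up to $\operatorname{tr}Q$, so $\ell=\gamma(u-1+p)/(xu)$. By (10), $c=(u-1+\alpha)/\alpha$. Thus $x$ is determined by

$$\lambda=\frac{\gamma(u-1+p)(u-1+\alpha)}{\alpha xu},\qquad u=S(x)>1-\min(p,\alpha).\tag{13}$$

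On this range the right side decreases strictly from $\infty$ to $0$ as $x$ grows, so the solution is unique. It follows from (10) that $\hat\nu$ converges weakly, and $\hat\omega$ vaguely, to the measures defined by

$$\int\frac{\lambda\,d\nu}{\lambda+y}=\frac{u-1+p}p,\qquad \int\frac{\lambda\,d\omega}{\lambda+y}=\frac{\gamma(u-1+\alpha)}{a^2\alpha}\Big[1+\frac{a^2(1-p)(1-u)}{xu}\Big].\tag{14}$$

## 5. Results

Equations (11) and (14) prove our main result.

**Theorem.** *For every $\beta\in(0,\infty)$, $\alpha\in(0,\infty)$, $p\in(0,1]$ and every filter $f$,*

$$\varepsilon(f)\longrightarrow p\int(1-yf(y))^2\,d\nu(y)+\int yf(y)^2\,d\omega(y)\tag{15}$$

*in probability, where $\nu$ and $\omega$ are given by (13) and (14).*

**The optimal filter.** Let $p=1$ and $\lambda_*=\gamma/(a^2\alpha)$. By (14), $\omega=\lambda_*[\nu+(\alpha-1)\delta_0]$, so the limit in (15) is

$$\int\Big[\frac{\lambda_*}{y+\lambda_*}+y(y+\lambda_*)\Big(f(y)-\frac1{y+\lambda_*}\Big)^2\Big]d\nu(y).$$

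The best filter is therefore the ridge with penalty $\lambda_*$, the same value as for independent samples [9]. Its error is $u$ at $\lambda=\lambda_*$, where (13) reduces to $x=a^2(\alpha-1+u)$. The optimal learning curve is the unique solution in $(\max(0,1-\alpha),1)$ of

$$\boxed{\ \varepsilon_*=S\big(a^2(\alpha-1+\varepsilon_*)\big).\ }\tag{16}$$

**Plain inversion.** Let $\alpha>p$ and $y_-=\gamma(1-\sqrt{p/\alpha})^2$. The measure $\nu$ is a Marchenko–Pastur law with aspect ratio $p/\alpha$ and population $C_V\ge\gamma$, so it is supported in $[y_-,\infty)$. A fixed floor $\kappa<y_-$ therefore changes only $o(N)$ eigenvalues of $\hat C$. By uniform integrability, $\omega$ has no mass in $(0,y_-)$. For every such floor, (15) gives

$$\varepsilon_{\rm EMF}=\int_{y>0}\frac{d\omega}y=\frac d{d\lambda}\Big|_{\lambda=0^+}\int\frac{\lambda\,d\omega}{\lambda+y}.\tag{17}$$

Without the floor, the error equals $\int_{y>0}y^{-1}d\hat\omega$ whenever $\hat C$ is invertible. It is then at least (17), up to $o(1)$.

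For $p=1$, (13) shows that $u/\lambda\to\alpha C_{-1}/(\alpha-1)$ as $\lambda\to0$. So (17) is exactly (2). Jensen's inequality, applied to the variable $\lambda_*/y$ under $\nu$, gives

$$\varepsilon_*\le\frac{\varepsilon_{\rm EMF}}{1+\varepsilon_{\rm EMF}}<\varepsilon_{\rm EMF}\qquad(\alpha>1).$$

Letting $x\to\infty$ in (12) gives $\gamma C_{-1}=S(a^2\gamma C_{-1})$. Hence at $\alpha=1$, where (2) diverges, the optimal error is $\varepsilon_*=(1-a^2)C_{-1}$.

**Hidden spins.** Let $p<1$ and $\alpha>p$. As $\lambda\to0$ we have $u\to1-p$ and $d\lambda/du\to\gamma(\alpha-p)/(\alpha x(1-p))$. Differentiating (14), with $dx/du=1/S'(x)$, yields

$$\boxed{\ \varepsilon_{\rm EMF}=\frac{(1-p)(x+a^2p)}{a^2(\alpha-p)}+\Big[\frac{p(1-p)}{-xS'(x)}-1\Big],\qquad S(x)=1-p.\ }\tag{18}$$

The first term is the sampling error, and it tends to (2) as $p\to1$. The bracket is an error floor that does not depend on $\alpha$.

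The floor is strictly positive. Indeed $-xS'(x)=p(1-p)-\mathcal V$, where $\mathcal V$ is the variance of the limiting spectrum of $(1+xB)^{-1}$, and this spectrum is not a point mass. For small $a$ we have $B=1+a^2JJ^\top+O(a^4)$, and the floor is $p(1-p)a^4$ to leading order.

**Evaluation with error bounds.** For a trial value $e\in[\max(0,1-\alpha),1]$, define

$$x_0=a^2(\alpha-1+e),\quad u_0=e,\qquad x_{k+1}=a^2x_ku_k,\quad u_{k+1}=(1+x_k)u_k .$$

The polynomial $u_k(e)$ is increasing on this interval. Let $\varepsilon_k$ be the unique root of $u_k(e)=1$ there. Then

$$\big(1-\alpha a^{2k+2}/\gamma\big)\,\varepsilon_k\le\varepsilon_*\le\varepsilon_k .\tag{19}$$

To see this, start from $e=\varepsilon_*$. By (12) and (16), $u_k=S(x_k)$ for all $k$. Thus $x_k\le\alpha a^{2k+2}$ and $1-x_k/\gamma\le u_k\le1$. The upper bound follows at once. Since $u_k(e)/e$ is nondecreasing, $\varepsilon_*\ge\varepsilon_ku_k(\varepsilon_*)$, which gives the lower bound.

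With $\alpha=1$, (19) encloses $\gamma C_{-1}$. The convergence ratio is $a^2<2/\pi$ at every temperature.

## 6. Outlook

Two questions remain open. For the inversion without any eigenvalue floor we have proved (2) and (18) only as lower bounds. Equality would follow from a lower bound on the smallest eigenvalue of $\hat C$, which our trace estimates do not provide. Also, the optimality in (16) is within the class (3). Maximum likelihood uses more than second order statistics, and its learning curve is not covered here.

It would also be interesting to include external fields, and to compare the floor in (18) with algorithms that model the hidden spins explicitly [14].

## Appendix A. Properties of the coupling matrix

Adding an independent Gaussian diagonal changes $J$ by $o(1)$ in norm. In this appendix we may therefore treat $J$ as a real Ginibre matrix.

*Powers.* For fixed $k$, $\limsup\|J^k\|\le k+1$ [15]. Since $a<1$, submultiplicativity gives $\|A^k\|\le K\rho^k$ for all $k$, with probability tending to one.

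*Traces.* The pair $(J,P)$ converges in joint moments to a circular element and a projection free from it. Limiting traces are sums over non-crossing pairings of each $J$ with a $J^\top$ [12]. They vanish unless the two letters occur equally often.

Let $M$ be a product of factors $P$ and $J^k(J^\top)^k$. Every initial segment of $M$ has at least as many letters $J$ as $J^\top$. In $J^\top PJM$, the displayed $J$ cannot pair with a letter of $M$: the letters between them would have to be balanced, leaving an initial segment with an excess $J^\top$. It must pair with the displayed $J^\top$. Hence $\operatorname{tr}(J^\top PJM)-p\operatorname{tr}M\to0$. Approximation in norm extends this to the functions of $C$ and $P$ used in section 3.

*Small submatrices.* For each $k\ge1$ and $\epsilon>0$ there is $\delta>0$ such that, with probability tending to one,

$$\text{every submatrix of }J^k\text{ with at most }\delta N\text{ rows and columns has norm at most }\epsilon.\tag{A.1}$$

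For fixed unit vectors $v,w$ we have $v^\top J^kw\to0$, uniformly in their choice, by orthogonal invariance and $\operatorname{tr}J^k\to0$. This function of $J$ is Lipschitz on $\{\|J\|\le3\}$. By Gaussian concentration, the probability that its modulus exceeds $\epsilon/2$ on that set is at most $2e^{-c'N}$, with $c'=c'(k,\epsilon)>0$. A union bound over supports and their $1/4$-nets costs $e^{K\delta\log(1/\delta)N}$. This proves (A.1).

## Appendix B. Concentration over finitely many steps

Fix $J$ with $\|J\|\le3$. In appendices B–D, $x$ denotes a starting configuration. Run the dynamics along a fixed finite rooted tree: $\sigma_0=x$, and each other vertex $s$ is updated independently by (1) from its parent $s^-$. We only need a path and a path that forks once. In appendices B and C, constants may depend on the tree. Write

$$m_s=\mathbb E\sigma_s,\quad Z_s=\sigma_s-m_s,\quad C_{sr}=\mathbb EZ_sZ_r^\top,\quad q_s=|m_s|^2/N,\quad\Gamma_{sr}=\operatorname{tr}C_{sr}.$$

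Let $|\nabla f|^2$ be the sum of the squared changes of $f$ under all single spin flips.

**Lemma 3.** *Every function $f$ of the spins satisfies $\operatorname{Var}f\le K\,\mathbb E|\nabla f|^2$, uniformly in $x$, $J$ and $N$.*

*Proof.* Let $\pi_x$ be the one-step law and $t_i=\tanh\beta(Jx)_i$. Let $x^j$ be $x$ with spin $j$ flipped, with corresponding values $t_i^j$. Then

$$L_j=\frac{d\pi_{x^j}}{d\pi_x}=\prod_i\Big(1+b_{ij}\frac{\sigma_i-t_i}{\sqrt{1-t_i^2}}\Big),\qquad b_{ij}=\frac{t_i^j-t_i}{\sqrt{1-t_i^2}} .$$

Since $|\tanh''(h+d)|\le2e^{2|d|}\cosh^{-2}h$, we have $b_{ij}=-2\beta\sqrt{1-t_i^2}\,J_{ij}x_j+O(J_{ij}^2)$. The remainder has bounded absolute row and column sums, so $\|b\|\le K$. Expanding in orthonormal products of the independent spins gives

$$\pi_x\Big(\sum_jv_j(L_j-1)\Big)^2\le\sum_{k\ge1}\frac1{k!}\Big|b^{\otimes k}\sum_jv_j\mathbf e_j^{\otimes k}\Big|^2\le(e^{\|b\|^2}-1)|v|^2 .$$

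In particular $\pi_xL_j^2\le K$, and by duality

$$\sum_j(\pi_{x^j}f-\pi_xf)^2\le K\operatorname{Var}_{\pi_x}f.\tag{B.1}$$

As $\pi_x$ is a product measure, we also have $\operatorname{Var}_{\pi_x}f\le\pi_x|\nabla f|^2$.

Now average $f$ over one leaf to get $\bar f$. Then $\operatorname{Var}f\le\operatorname{Var}\bar f+\mathbb E|\nabla f|^2$. If the parent is in state $x'$, flipping its spin $j$ changes $\bar f$ by $\pi_{x'}[L_j\nabla_jf]+\pi_{x'}[(L_j-1)f]$. Bound the first term by Cauchy–Schwarz and the second by (B.1). For the other vertices use Jensen's inequality. This gives $\mathbb E|\nabla\bar f|^2\le K\mathbb E|\nabla f|^2$, and induction on the tree finishes the proof. ∎

We use four consequences.

(a) If $|\nabla f|\le\Lambda$ everywhere, then $\|f-\mathbb Ef\|_{L^k}\le K_k\Lambda$. For centred $f$, apply the lemma to $f^k$ with $k=1,2,4,\dots$, using $|\nabla f^k|\le k\Lambda(|f|+\Lambda)^{k-1}$ and Hölder's inequality. Thus $\|v\cdot Z_s\|_{L^k}\le K_k|v|$ and $\|C_{sr}\|\le K$. Likewise $Z_s\cdot Z_r-N\Gamma_{sr}$ and $Z_s\cdot Z_r'$, with $Z'$ an independent copy, are $O(\sqrt N)$ in every $L^k$.

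(b) $\operatorname{Var}(Z_s^\top HZ_r)\le K\|H\|_F^2$, by the lemma and $\|C_{ss}\|\le K$.

(c) The maps $J\mapsto m_s/\sqrt N$ and $J\mapsto C_{sr}/\sqrt N$ are $K$-Lipschitz from the operator norm to the Euclidean and Frobenius norms. Indeed, the derivative of an expectation in direction $\Delta$ is the covariance with

$$\beta\sum_{s\ne0}(\sigma_s-\tanh\beta J\sigma_{s^-})\cdot\Delta\sigma_{s^-},$$

whose variance is at most $KN\|\Delta\|^2$. Now use (a), (b) and duality.

(d) As a function of $x$, $|\nabla q_k|^2\le K/N$. By (B.1) and (a), the matrix with columns $\delta_j=m_k(x^j)-m_k(x)$ has bounded norm, and $N\nabla_jq_k=2m_k\cdot\delta_j+|\delta_j|^2$.

## Appendix C. Details of the cavity calculation

Let $\psi_q(h)=\mathbb E\tanh\beta(h+\sqrt{1-q}\,\xi)$. Its derivatives in $h$ and $q\in[0,1]$ are bounded, since $\partial_q\psi=-\psi''/2$. For a site $i$ put

$$h_s=(J\sigma_s)_i,\qquad \mu_s=(Jm_s)_i,\qquad d_{s,i}=\psi_{q_s}'(\mu_s).$$

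Let $G\sim\mathcal N(0,\Gamma)$, and note that $\Gamma_{ss}=1-q_s$. Consider the mean field relations

$$m_{s,i}\approx\psi_{q_{s^-}}(\mu_{s^-}),\qquad \operatorname{Var}h_s\approx1-q_s,\tag{C.1}$$

$$\mathbb E\sigma_{s,i}\sigma_{r,i}\approx\mathbb E_G[\tanh\beta(\mu_{s^-}+G_{s^-})\tanh\beta(\mu_{r^-}+G_{r^-})]\tag{C.2}$$

for distinct non-root vertices. When the tree is a path and $r\le s+1$, consider also the vector relation

$$\operatorname{Cov}(\sigma_{s+1,i}-d_{s,i}h_s,\ \sigma_r)\approx\delta_{r,s+1}\big[1-\psi_{q_s}(\mu_s)^2-d_{s,i}^2(1-q_s)\big]\mathbf e_i.\tag{C.3}$$

For any one of these relations, let $\epsilon_i(J,x)$ be the Euclidean norm of the difference between its two sides.

**Lemma 4.** $\max_xN^{-1}\sum_i\epsilon_i(J,x)^2\to0$ *in probability.*

*Proof. Step 1: an independent row.* Suppose that row $i$ of $J$, denoted $g$, is independent of $x$ and the other rows taken together. We condition on the latter and show that $\epsilon_i\to0$, uniformly when those rows form a matrix of norm at most 3.

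Let $\mathbb E^0$ refer to the dynamics with row $i$ set to zero. Until further notice $m$, $Z$, $C_{sr}$ and $\Gamma$ refer to this law, and $\mu_s=g\cdot m_s$. The history $y=(\sigma_{s,i})_{s\ne0}$ now consists of independent fair signs. The true law has the bounded density

$$\prod_{s\ne0}(1+y_s\tanh\beta h_{s^-}),\qquad h_s=\mu_s+U_s,\quad U_s=g\cdot Z_s .$$

Let $\langle\cdot\rangle$ denote the single-site law in which $h=\mu+G$ and, given $h$, the $y_s$ are independent with means $\tanh\beta h_{s^-}$.

Let $\varphi(y,h)$ be a polynomial in $h$, and let $\Phi_y(h)$ be $\varphi$ times the density. Treat $\mu$ first as a fixed parameter, and write

$$\Phi_y(\mu+U)=\mathbb E_G\Phi_y(\mu+G)+U\cdot\mathbb E_G\nabla\Phi_y(\mu+G)+R_y(U).$$

Both $R_y(G)$ and $\nabla R_y(G)$ have mean zero.

We bound the remainder by the two-copy method for random projections [16]. Given independent copies $Z,Z'$, the vector $(U,U')$ is Gaussian over $g$, with covariance $\operatorname{diag}(\Gamma,\Gamma)+\Delta$. By (a), $\mathbb E^0\|\Delta\|^4\le KN^{-2}$.

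The derivative of a Gaussian expectation in the covariance direction $\Delta$ is obtained by applying $\frac12\sum\Delta_{jk}\partial_j\partial_k$ to the integrand. At $\Delta=0$, both $\mathbb E_g[R_y(U)R_y(U')]$ and this derivative vanish. The second derivative is $O(\|\Delta\|^2)$, since all covariances are bounded. Therefore

$$\mathbb E_g\big|\mathbb E^0[1_yR_y(U)Z_r]\big|^2\le K\,\mathbb E^0\big[|Z_r\cdot Z_r'|\,\|\Delta\|^2\big]\le KN^{-1/2}.$$

Without the factor $Z_r$ the bound is $K/N$. For $|g|\le2$, these remainders are Lipschitz in $\mu$ on bounded sets, by (a). The actual $\mu$ is tight, so a finite net shows that the remainders also vanish there.

For the linear term, (b) and duality show that the Frobenius norm of $\mathbb E^0[1_yZ_rZ_s^\top]-\mathbb E^0[1_y]C_{rs}$ is bounded. Its product with $g$ therefore tends to zero. By (a), $V_r(y)=\mathbb E^0[Z_r\mid y]$ has bounded norm, so $g\cdot V_r\to0$ as well. Summing over $y$ gives

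$$\mathbb E\varphi=\langle\varphi\rangle+o(1),\tag{C.4}$$

$$\operatorname{Cov}(\varphi,\sigma_r)=\langle\varphi V_r\rangle-\langle\varphi\rangle\langle V_r\rangle+\sum_s\frac{\partial\langle\varphi\rangle}{\partial\mu_s}C_{rs}g+o(1),\tag{C.5}$$

the latter in Euclidean norm. The true $\Gamma$ differs from the cavity one by $o(1)$, by (a) and the bounded density. The same holds for $\mu$, by (C.4). So (C.4) gives (C.1) and (C.2).

*Step 2: all starting states.* On $\{\|J\|\le3\}$ each $\epsilon_i$ is bounded. By (c), $\mathcal E(J,x)=(N^{-1}\sum_i\epsilon_i^2)^{1/2}$ is $K$-Lipschitz in the operator norm of $J$ there. Let $x^*(J)$ maximise $\mathcal E$. For fixed $\tau\in(0,1)$, put

$$J^\tau=e^{-\tau}J+\sqrt{1-e^{-2\tau}}\,J',$$

with $J'$ an independent copy of $J$. With probability tending to one, $\mathcal E(J,x^*)\le\mathcal E(J^\tau,x^*)+K\sqrt\tau$.

The law of $J$ given $x^*$ has mean relative entropy at most $N\log2$ with respect to the Gaussian law. Along the Ornstein–Uhlenbeck flow, the derivative of the relative entropy is minus the relative Fisher information, and the latter decreases [17]. So the law of $J^\tau$ given $x^*$ has mean Fisher information at most $N\log2/\tau$, in standard Gaussian coordinates. Applying the Gaussian logarithmic Sobolev inequality to each row given the others yields

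$$\frac1N\sum_i\mathbb E\,D\big(\operatorname{Law}(J_i^\tau\mid x^*,J_{-i}^\tau)\,\big\|\,\operatorname{Law}(J_i)\big)\le\frac{\log2}{2\tau}.$$

Choose $i$ uniformly at random. The law of $(i,x^*,J^\tau)$ then has bounded relative entropy with respect to the law in which row $i$ is drawn afresh. Under the latter law $\epsilon_i\to0$, by step 1. The inequality

$$\mathbb P(\mathcal A)\le\frac{D(\mathbb P\|\mathbb Q)+\log2}{\log(1/\mathbb Q(\mathcal A))}$$

transfers this to the former law. Hence $\mathcal E(J^\tau,x^*)\to0$. Letting $\tau\to0$ proves the lemma for (C.1) and (C.2).

*Step 3: the vector relation.* On a path, (C.1) and (C.2) imply $|\Gamma_{s+1,r+1}|\le\beta^2|\Gamma_{sr}|+o(1)$ for $s\ne r$. Since $\Gamma_{s0}=0$, the matrix $\Gamma$ is diagonal up to $o(1)$, uniformly in $x$.

Return to step 1 and take $\varphi=y_{s+1}-dh_s$. By linearity, we may set $d=\psi'_{q_s}(\mu_s)$ after differentiating in (C.5). The sum over $s$ then vanishes. For $r\ge1$, component $i$ of $V_r$ is $y_r$, and by causality the other components depend only on $y_1,\dots,y_{r-1}$. Also $V_0=0$.

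For diagonal $\Gamma$, $\varphi$ is independent of $y_1,\dots,y_s$ under $\langle\cdot\rangle$. Only its covariance with $y_{s+1}$ remains. By Gaussian integration by parts, this is the bracket in (C.3). Step 2 now applies to (C.3) as well. ∎

## Appendix D. Loss of memory along the trajectory

We prove Proposition 1. By a diagonal argument, restrict $J$ to an event of probability tending to one on which, for each fixed tree, the errors in Lemma 4 are bounded by a deterministic $o(1)$. In this appendix $K$ and $\rho$ depend only on $\beta$.

*Small magnetisations decay.* Let $\mathcal M(m)=\psi_{|m|^2/N}(Jm)$, applied componentwise. This map is Lipschitz on $[-1,1]^N$, and $|\mathcal M(m)|\le3\beta|m|$. We claim that there are $k_0$ and $\delta>0$ such that, with probability tending to one,

$$|\mathcal M^{k_0}(m)|\le|m|/2\quad\text{whenever }|m|\le\delta\sqrt N.\tag{D.1}$$

For $s<k_0$ write $m^{(s)}=\mathcal M^s(m)$, $h=Jm^{(s)}$, $q=|m^{(s)}|^2/N$ and $r_s=m^{(s+1)}-Am^{(s)}$. Since $\psi_q(0)=0$ and $\psi_0'(0)=a$,

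$$|r_{s,i}|\le K\min(1,q+|h_i|)\,|h_i|.$$

The set $I_s=\{i:|h_i|>\sqrt\delta\}$ has at most $K_{k_0}\delta N$ elements. Outside $I_s$, the norm of $r_s$ is at most $K_{k_0}\sqrt\delta|m|$. On $I_s$ we use

$$h=JA^sm+\sum_{l<s}JA^{s-1-l}r_l .$$

Split each $r_l$ into its parts on and off $I_l$. By (A.1), the restriction of the sum to $I_s$ is an arbitrarily small multiple of $|m|$ once $\delta$ is small. Hence, for any $\epsilon>0$ and small enough $\delta$, we have $|r_s|\le(K\rho^s+\epsilon)|m|$, with $K$ independent of $k_0$. It follows that

$$|m^{(k_0)}|\le K(k_0\rho^{k_0}+\epsilon)|m|.$$

Choosing $k_0$ large and then $\delta$ small proves (D.1). We add this event to the restriction on $J$.

Let $\theta=\mathbb E\tanh^2\beta\xi<1$. Fix $k$ with $\theta^k\le\delta^2/4$, and put $\mathcal G=\{x:q_k(x)\le\delta^2\}$. By (C.1), $m_{s+1}=\mathcal M(m_s)+o(\sqrt N)$. So (D.1) gives, for each fixed $s$,

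$$\sqrt{q_s(x)}\le K\rho^s+o(1),\qquad x\in\mathcal G.\tag{D.2}$$

*The trajectory starts in $\mathcal G$.* Let $\chi(q)=\mathbb E[\tanh\beta\xi\tanh\beta\xi']$, where $\xi,\xi'$ are standard Gaussians with correlation $q\in[0,1]$. The Hermite expansion of an odd function gives $\chi(q)\le\theta q$.

For a start independent of $J$, step 1 of appendix C applies, and the cavity mean $\mu_s$ is centred Gaussian with variance $q_s+o(1)$. Averaging over $J$ gives $\mathbb Eq_{s+1}=\mathbb E\chi(q_s)+o(1)$. Thus $\mathbb Eq_k\le\delta^2/4+o(1)$. By (c) and Gaussian concentration, $\sigma_0\in\mathcal G$ with probability tending to one.

*The trajectory returns to $\mathcal G$.* Start from $x\in\mathcal G$ and fork at time $L$. The mean overlap of the two branches after $l$ further steps is $R_l=\mathbb E_xq_l(\sigma_L)$, and $R_0=1$. By (C.2) and (D.2),

$$R_{l+1}\le\chi(R_l)+K\sqrt{q_{L+l}(x)}+o(1)\le\theta R_l+K\rho^L+o(1).$$

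For a large fixed $L$ this gives $R_k\le\delta^2/2$. By (a) and (d), the fourth central moment of $q_k(\sigma_L)$ is $O(N^{-2})$. Hence $\Pr_x(\sigma_L\notin\mathcal G)=O(N^{-2})$, uniformly on $\mathcal G$.

Let $\Omega_t$ be the event that $J$ satisfies our restrictions and $\sigma_t\in\mathcal G$. A union bound over $O(N)$ returns proves the first assertion of Proposition 1.

*Covariances from $x\in\mathcal G$.* Let $\|M\|_1=\operatorname{tr}(M^\top M)^{1/2}$. For $r\le s+1$ put

$$\Theta_{sr}=C_{s+1,r}-AC_{sr}-\gamma\delta_{r,s+1}I.$$

We compare $\Theta_{sr}$ with (C.3). The gain $d_{s,i}$ differs from $a$, and the bracket in (C.3) differs from $\gamma$, by at most $K(q_s+|(Jm_s)_i|)$. Apply the inequality

$$\|\mathbb E[UZ_r^\top]\|_1\le N^{-1}(\mathbb E|U|^2\,\mathbb E|Z_r|^2)^{1/2}$$

to $U_i=(d_{s,i}-a)(JZ_s)_i$, using the variance relation in (C.1). Together with Lemma 4 and (D.2), this gives

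$$\|\Theta_{sr}\|_1\le K\sqrt{q_s}+o(1)\le K\rho^s+o(1).$$

Since $C=ACA^\top+\gamma I$,

$$C_{s+1,s+1}-C=A(C_{ss}-C)A^\top+A\Theta_{ss}^\top+\Theta_{s,s+1},$$

$$C_{sr}=A^{s-r}C_{rr}+\sum_{l=r}^{s-1}A^{s-1-l}\Theta_{lr}\qquad(s\ge r).$$

Summing with $\|A^l\|\le K\rho^l$, and using $\|m_sm_r^\top\|_1=\sqrt{q_sq_r}$, we obtain

$$\|\mathbb E_x\sigma_s\sigma_r^\top-\mathcal C_{s-r}\|_1\le K\rho^r+o(1).$$

Lemma 3 gives $\operatorname{Var}(N^{-1}\sigma_r^\top H\sigma_s)\le K_s\|H\|^2/N$. The Markov property now yields (5). ∎

## Appendix E. Derivation of the resolvent limit

We prove Proposition 2 by adding the data sequentially and using concentration of quadratic forms. For independent samples these ideas go back to Marchenko and Pastur and to Bai and Zhou [11].

Let $b$ be a large fixed multiple of $L$. Cut time into $M=\lfloor T/b^2\rfloor$ blocks of length $b^2$, and discard the first $b$ vectors $z_t$ of each block. The remaining $k=b^2-b$ vectors of block $j$ form a matrix $Z_j$. Constants $K$ below do not depend on $b$. Define

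$$G_j=\Big(\lambda+c(1-j/M)\Sigma_0+\frac1T\sum_{l<j}Z_lZ_l^\top\Big)^{-1},\qquad \Delta_j=\sum_{l\in\mathbb Z}|\operatorname{tr}\Sigma_l(G_j-\bar G)| .$$

Then $G_0=\bar G$, and $G_j$ is $\mathcal F_{jb^2}$-measurable. Also $\sum_l\|\Sigma_l\|\le K$.

Let $G'$ be $G_j$ with the factor $1-j/M$ replaced by $1-(j+1)/M$. For $\|H\|\le1$ put $H'=G'HG'$, and write $V(H)=Z_j^\top HZ_j/T$. The resolvent and Woodbury identities give

$$\operatorname{tr}H(G_{j+1}-G_j)=\frac cM\operatorname{tr}(H'\Sigma_0)-\frac1N\operatorname{Tr}\big[(1+V(G'))^{-1}V(H')\big]+O(M^{-2}).\tag{E.1}$$

Let $\bar V(H)$ be the $k\times k$ Toeplitz matrix with entries $T^{-1}\operatorname{Tr}(H\Sigma_{s-r})$. Its norm is at most $K\|H\|$. On $\Omega_{jb^2}$, Proposition 1 bounds the conditional means of $\|V(H')-\bar V(H')\|$ and $\|V(G')-\bar V(G')\|$ by $Kb^4\rho^b+o(1)$. By (6) and the hypothesis of Proposition 2,

$$\|1+\bar V(G')-c^{-1}\|\le K\Delta_j+o(1).$$

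Since $V(G')\ge0$ and $c\le1$, we also have

$$\|(1+V(G'))^{-1}-c\|\le\|1+V(G')-c^{-1}\|.$$

In (E.1), first replace $V(H')$ by $\bar V(H')$, and then $(1+V(G'))^{-1}$ by $c$. The second term becomes $-(ck/T)\operatorname{tr}(H'\Sigma_0)$, which cancels the first up to $K/(bM)$. Off $\Omega_{jb^2}$, the increment is at most $K/M$ by the rank bound, and this event has probability $o(1)$. Therefore

$$\mathbb E|\operatorname{tr}H(G_{j+1}-G_j)|\le\frac KM\big(\mathbb E\Delta_j+b^4\rho^b+b^{-1}+o(1)\big).\tag{E.2}$$

Apply this bound to each $\Sigma_l$, scaled by its norm, and sum over $l$. As $\Delta_0=0$, Gronwall's inequality gives

$$\max_j\mathbb E\Delta_j\le K(b^4\rho^b+b^{-1})+o(1).$$

Summing (E.2) over $j$ gives the same bound for $\mathbb E|\operatorname{tr}H(G_M-\bar G)|$. Restoring the discarded vectors changes the resolvent by a matrix of rank $O(N/b)$ and norm at most $1/\lambda$. Letting $N\to\infty$ and then $b\to\infty$ finishes the proof. ∎
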